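\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{informal}{Theorem}
\newtheorem{problem}{Open Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rep}{\operatorname{rep}}

\title{Optimal Adaptivity Hierarchies for Property Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
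A tester is $k$-round-adaptive if it submits its queries in $k+1$ batches, each chosen after the earlier ones have been answered. Canonne and Gur showed that every additional round can help. Their properties are over an alphabet of polynomial size, and their lower bound falls short of the input length by a polynomial factor. We study the following question:
\begin{quote}\itshape
Exactly how can the query complexity of a property depend on the number of rounds?
\end{quote}
We first prove an optimal hierarchy theorem. For all $1\le k\le N$, some property of $N$-\emph{bit} strings has a $k$-round-adaptive tester with $O(k\log N)$ queries, while every $(k-1)$-round-adaptive tester for it needs $\Omega(N)$ queries. The bound $O(k\log N)$ is best possible for every $k\le N/\log N$. For larger $k$, one round never saves more than a constant factor.

We then answer the question in full for binary strings. Up to constant factors, a non-increasing sequence $N\ge q_0\ge q_1\ge\cdots$ lists the $0$-round, $1$-round, \dots\ query complexities of a single property if and only if it satisfies one explicit family of round-reduction inequalities.
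\end{abstract}

\section{Introduction}

A tester for a property $\cP$ of strings~\cite{RS96,GGR98} reads a few symbols of its input, and has to tell members of $\cP$ from strings that are far from all members. It may fix its queries in advance, or let each one depend on the answers seen so far. Between these extremes lie the \emph{$k$-round-adaptive} testers of Canonne and Gur~\cite{CG18}, which read the input in $k+1$ batches. The number of batches is the relevant measure of time when queries can be made in parallel.

The main theorem of~\cite{CG18} says that these classes form a strict hierarchy. For each constant $\alpha>0$ and each $k$ up to some power of $n$, it gives a property of strings of length $N=n^{1+\alpha}$ over $\F_n$. This property is testable with $\tilde O(k)$ queries in $k$ rounds, and the stated lower bound for $k-1$ rounds is $\Omega(n)$. Thus the alphabet grows with the input, the lower bound is polynomially smaller than $N$, the range of $k$ is restricted, and each property exhibits a single step of the hierarchy. This leads us to ask:
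\begin{quote}\itshape
How much can one round be worth, and which trade-offs between rounds and queries can one property have?
\end{quote}

\subsection{Our Results}

Write $Q_k(\cP)$ for the query complexity of testing $\cP$ with $k$ rounds of adaptivity and proximity parameter $1/4$. All our lower bounds allow two-sided error. The testers for the properties we construct have one-sided error and work for every proximity parameter. Our first result is that, already over the binary alphabet, losing one round can force a tester to read a constant fraction of its input.

\begin{informal}[Informal; see Theorem~\ref{thm:hier}]\label{inf:1}
For all $1\le k\le N$ there is a property $\cP\subseteq\bits^N$ with
\[
Q_k(\cP)=O(k\log N)\qquad\text{and}\qquad Q_{k-1}(\cP)=\Omega(N).
\]
Conversely, every $\cP\subseteq\bits^N$ with $Q_{k-1}(\cP)=L\ge1$ has $Q_k(\cP)=\Omega(\min\{L,k\log L\})$.
\end{informal}

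In particular, the $k$'th round can save more than a constant factor precisely when $k=o(N/\log N)$. Theorem~\ref{thm:hier} treats every alphabet and every target lower bound. With the parameters of~\cite{CG18}, it separates $O(k)$ from $\Omega(n)$ for all $k\le n$. Over any alphabet of size $N^{\Omega(1)}$ it also separates $O(k\log k+\log N)$ from $\Omega(N)$. No alphabet allows a linear lower bound with $o(\min\{N,k\log k\})$ queries in $k$ rounds.

Our second result describes all the hierarchies that a property of binary strings can exhibit.

\begin{informal}[Informal; see Theorem~\ref{thm:profile}]\label{inf:2}
Let $N\ge q_0\ge q_1\ge\cdots\ge1$. There is a property $\cP\subseteq\bits^N$ with $Q_r(\cP)=\Theta(q_r)$ for all $r$ if and only if
\[
q_r=O\Big(q_k+\min\{k-r,\,r+1\}\cdot2^{O(q_k/(r+1))}\Big)\qquad\text{for all }0\le r<k.
\]
\end{informal}

For instance, \emph{every} sequence $N\ge q_0\ge\dots\ge q_m\ge m\log N$, continued as a constant, is realized. Taking $q_r=\lceil N^{1/(r+1)}\rceil$ for $r\le m$ gives a single property for which each of the first $m$ rounds saves a polynomial factor, as requested in Open Problem~1 of~\cite{CG18}. The ``only if'' direction is a bound on the cost of simulating $k$ rounds by $r$ rounds, as requested in their Open Problem~3. The ``if'' direction shows that this bound is tight, up to the constants displayed, for all pairs $r<k$ at once.

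Two limitations remain. Our properties are defined by tables obtained with the probabilistic method. Also, when the alphabet is large, $k$ is small and the target lower bound is $N^{1-o(1)}$, our upper bound has an additive term of at most $O(\log N)$ that we do not prove necessary. The first limitation suggests a version of Open Problem~2 of~\cite{CG18}.

\begin{problem}
Is the separation of Theorem~\ref{inf:1} attained by a natural family of properties?
\end{problem}

\subsection{Previous Work}

The proof in~\cite{CG18} encodes an instance of pointer chasing with a code that is locally testable and relaxed locally decodable. The code accounts for the length $n^{1+\alpha}$. The underlying decision tree lower bound is $\Omega(n/(k^2\log n))$, and comes from the communication bound of Nisan and Wigderson~\cite{NW93}. That communication bound has since been improved by Yehudayoff~\cite{Yeh20} and by Mao, Yang and Zhang~\cite{MYZ24}, to $\Omega(n/k+k)$. This route cannot give a linear bound for growing $k$, because one round of pointer chasing can be saved with $O((n/k+k)\log n)$ bits~\cite{NW93}. We use neither locally decodable codes nor communication complexity.

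Ben-Eliezer and Canonne~\cite{BC18} found a hierarchy for a single natural property of real sequences, which separates $r$ rounds from $2^{r+3}$ rounds. On the side of simulations, Canonne and Gur proved $Q_{k-1}\le Q_k(1+2^{Q_k/k})$ for Boolean properties by merging two rounds. Section~\ref{sec:sim} refines their idea. Without restrictions on rounds, Goldreich, Krivelevich, Newman and Rozenberg~\cite{GKNR12} showed that essentially every query complexity is attained by some property. We use repetition to lengthen the input as they do.

\paragraph{Adaptivity in other settings.}
Huseynzade~\cite{Hus25} determined the exact trade-off for deterministic pointer chasing in the query model, and round hierarchies are also known for quantum query algorithms~\cite{GSTW23}. The closest antecedent of our decision tree construction is the intrusion-resilient secret sharing of Dziembowski and Pietrzak~\cite{DP07}, where a secret is cheap to recover in $k$ rounds and stays hidden in $k-1$. We also draw on the sample-then-extract method of Vadhan~\cite{Vad04}, on linear resilient functions~\cite{CGH85}, on the use of random sparse linear constraints in testing~\cite{BHR05}, and on Newman's argument for shortening a random seed~\cite{New91}.

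\subsection*{Organization}
Sections~\ref{sec:prelim} and~\ref{sec:def} contain preliminaries and definitions. Section~\ref{sec:hier} proves the hierarchy theorem, and Section~\ref{sec:single} constructs the properties of Theorem~\ref{inf:2}. Section~\ref{sec:sim} gives the simulations which show that both results are optimal.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary unless a base is shown. The alphabet $\Sigma$ has size $\sigma\ge2$ and contains $\bits$. A string of length $N$ is \emph{$\eps$-far} from $\cP$ if it differs from every member of $\cP$ in more than $\eps N$ positions. Algorithms are non-uniform, and hidden constants are absolute unless a subscript says otherwise.

We often use the following observation. If two distributions give the same probability to every outcome outside a set $E$, then their statistical distance is at most the probability of $E$ under either one. We also need a form of the Gilbert--Varshamov bound.

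\begin{fact}\label{fact:code}
If $W\ge8\ell$, there is a matrix $G\in\F_2^{\ell\times W}$ in which every non-trivial combination of rows has weight more than $W/4$. Consequently, if $z\in\F_2^W$ is uniform, then $Gz$ stays uniform after conditioning on any $W/4$ or fewer coordinates of $z$.
\end{fact}
\begin{proof}
By Hoeffding's inequality a random matrix fails with probability at most $2^\ell e^{-W/8}<1$. For the second statement, each non-trivial combination of the bits of $Gz$ involves a free coordinate.
\end{proof}

\paragraph{Standing parameters.}
In all constructions, $n\ge2^{40}$ is an integer and $\ell=\lceil2\log n\rceil$. A \emph{budget} is an integer $L$ with $1\le L\le n/2^{40}$. When a budget $L$ is under discussion we put $p=2L/n\le2^{-39}$, so that $\binom nL\le(2e/p)^L$.

\section{The Definition of Adaptivity Profiles}\label{sec:def}

A \emph{$(b,q)$-algorithm} makes at most $q$ queries in at most $b$ batches. Each batch is determined by the coins of the algorithm and the answers to the earlier batches. Its \emph{transcript} is the list of its queries and their answers.

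\begin{definition}[Round-adaptive testers~\cite{CG18}]
A \emph{$k$-round-adaptive $\eps$-tester} for $\cP\subseteq\Sigma^N$ with $q$ queries is a $(k+1,q)$-algorithm that accepts each member of $\cP$, and rejects each string $\eps$-far from $\cP$, with probability at least $2/3$. It is \emph{one-sided} if it always accepts members of $\cP$. We let $Q_k(\cP)$ be the least such $q$ for $\eps=1/4$, and call $(Q_k(\cP))_{k\ge0}$ the \emph{profile} of $\cP$.
\end{definition}

A lower bound on $Q_k$ applies to every $\eps\le1/4$. Any constant error below $1/2$ can be reduced to $1/3$ by running copies in parallel, which adds no rounds.

\begin{definition}[Admissible sequences]
Let $A\ge2$. A non-increasing sequence $(q_r)_{r\ge0}$ of positive integers is \emph{$A$-admissible} if, for all $0\le r<k$,
\begin{equation}\label{eq:adm}
q_r\le A\Big(q_k+\min\{k-r,\,r+1\}\cdot2^{Aq_k/(r+1)}\Big).
\end{equation}
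\end{definition}

\section{An Optimal Adaptivity Hierarchy}\label{sec:hier}

\begin{theorem}[Hierarchy Theorem]\label{thm:hier}
Let $\Sigma$ be any alphabet of size $\sigma\ge2$, let $k\ge1$ and $1\le L\le N$ be integers, and put
\[
\tau=k+k\log_\sigma L+\frac{k\log k}{\log(2N/L)},\qquad \nu=1+\frac{\log L}{\log(2N/L)}.
\]
If $k\le L$, there is a property $\cP\subseteq\Sigma^N$ such that
\begin{enumerate}[(i)]
\item for every $\eps\in(0,1]$, it has a one-sided $k$-round-adaptive $\eps$-tester with $O(\tau+\nu/\eps)$ queries;
\item $Q_{k-1}(\cP)=\Omega(L)$.
\end{enumerate}
Conversely, for every $k\ge1$,
\begin{enumerate}[(i),resume]
\item every $\cP\subseteq\Sigma^N$ with $Q_{k-1}(\cP)\ge L$ has $Q_k(\cP)=\Omega(\min\{L,\tau\})$.
\end{enumerate}
\end{theorem}

For constant $\eps$ and $\tau\le L$, the bounds match whenever $\nu=O(\tau)$. This holds for every fixed alphabet. It holds for all alphabets if $L\le N^{1-\Omega(1)}$ or $k\log k=\Omega(\log N)$. Theorem~\ref{inf:1} follows by taking $\sigma=2$, with $L=N$ in (i) and (ii).

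\subsection{High-Level Overview}

The proof has two steps.
\begin{enumerate}
\item \textsf{Hiding a seed.} We build a function $F$ whose value, a short seed, is computed by following a chain of $k$ pointers. Each pointer consists of several symbols scattered over the whole input, at locations determined by the earlier pointers. An algorithm that reads a small constant fraction of the input sees only a small part of any pointer it has not yet located. Hence $k-1$ batches reveal almost nothing about the seed.
\item \textsf{Transference.} The seed $s$ selects a sparse matrix $H_s$, and the property requires the rest of the input to have the form $(u,H_su)$. Given $s$, this is checked in one more batch. Without $s$, the pair looks uniform to anyone who reads a small constant fraction of it.
\end{enumerate}
The pointers are not protected by any code. Distance from the property comes from counting: there are so few seeds that a random pair is far from the constraints of all of them at once.

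\subsection{Chains and Hiding Functions}

\begin{definition}[Hiding and evaluating]
Let $F\colon\cD\to\bits^\ell$, where $\cD\subseteq\Sigma^M$.
\begin{enumerate}[(i)]
\item $F$ is \emph{$(b,L)$-hiding} if there are a distribution $\mu$ on $\Sigma^M$, and distributions $\mu_s$ on $F^{-1}(s)$ for all $s\in\bits^\ell$, with the following property. For every $s$, the acceptance probabilities of any $(b,L)$-algorithm under $\mu$ and under $\mu_s$ differ by at most $1/20$.
\item A deterministic algorithm \emph{evaluates $F$ with slack $\Delta$} if it outputs $F(x)$ on each $x\in\cD$, and on each $x\in\Sigma^M$ it outputs some $s$ such that $x$ can be moved into $F^{-1}(s)$ by changing at most $\Delta$ symbols.
\end{enumerate}
\end{definition}

\begin{definition}[Chains]
Let $Kt\le n/2$. A \emph{$(K,t)$-chain} over an alphabet $\Gamma$ assigns a tuple $S(v)\in[n]^t$ to each string $v\in\Gamma^{jt}$ with $0\le j<K$. A pair $(v,i)$ is a \emph{slot}, and $S(v)_i$ is its \emph{label}. The slots belonging to the prefixes of any one string must have distinct labels. An input $x\in\Gamma^n$ determines a \emph{path} $v_0,\dots,v_K$: the string $v_0$ is empty, and $v_{j+1}$ is $v_j$ followed by $x|_{S(v_j)}$.
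\end{definition}

The path is computed by a $(K,Kt)$-algorithm. A \emph{random chain} is chosen from short strings to long ones, each label being uniform among those not yet used on its branch. At least $n/2$ labels are always available. So for every budget $L$, every $R\subseteq[n]$ with $|R|\le L$, and every fixed set of $j$ slots,
\begin{equation}\label{eq:slots}
\Pr[\text{all $j$ slots have labels in }R]\le p^j.
\end{equation}

\subsection{Decision Tree Hierarchy: Hiding a Seed}

\begin{lemma}\label{lem:hide}
Let $L$ be a budget, $k\ge1$, $\beta=\lfloor\log\sigma\rfloor$, and
\[
t=\left\lceil\frac{8\ell}{\beta}+\frac{8\log(120k)}{\log(1/p)}\right\rceil.
\]
There is a $(k-1,L)$-hiding function $F\colon\Sigma^n\to\bits^\ell$ that is computed by a deterministic $(k,kt)$-algorithm.
\end{lemma}
\begin{proof}
Identify a subset $\Gamma\subseteq\Sigma$ with $\bits^\beta$, and read all other symbols as $0^\beta$. We let $\mu$ be uniform on $\Gamma^n$, and let $\mu_s$ be $\mu$ conditioned on $F=s$.

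If $kt>n/2$, let $F$ apply the matrix of Fact~\ref{fact:code} to the bits of the first $\lfloor n/2\rfloor$ symbols. This takes one batch, and any $L$ queries leave $F$ uniform. From now on assume $kt\le n/2$.

\emph{The chain.} Given a $(k,t)$-chain over $\Gamma$, call $v$ \emph{$R$-exposed} if more than $t/4$ entries of $S(v)$ lie in $R$. A \emph{large subcube} is a subset of $\Gamma^t$ obtained by fixing at most $t/4$ coordinates. Put $\eta=1/(20k)$. We claim that some chain satisfies:
\begin{quote}
$(\ast)$ For every $R$ with $|R|\le L$, every $v\in\Gamma^{jt}$ with $j\le k-2$, and every large subcube $C$, at most $\eta|C|$ of the strings $va$ with $a\in C$ are $R$-exposed.
\end{quote}
Take a random chain and fix $R,v,C$. By~\eqref{eq:slots}, any $i$ given strings $va$ are all exposed with probability at most $(2^tp^{t/4})^i\le p^{ti/8}\le(\eta/6)^i$. With $i=\lfloor\eta|C|\rfloor+1$, the failure probability is thus at most
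\[
\binom{|C|}{i}(\eta/6)^i\le(e/6)^i\le2^{-\eta|C|}.
\]
Let $\lambda=\beta t\ge16\log n$. There are at most $2^{n+1+\lambda k}$ triples $(R,v,C)$. As $k\le n$, we have
\[
\eta|C|\ge\eta2^{3\lambda/4}\ge\lambda n^3/20>n+1+\lambda k,
\]
and a union bound proves the claim.

Fix such a chain and set $F(x)=G\,x|_{S(v_{k-1})}$, where $G$ is given by Fact~\ref{fact:code} with $W=\beta t$. Under $\mu$, the value of $F$ is uniform given $v_{k-1}$, and hence uniform.

\emph{Hiding.} It suffices to consider a deterministic $(k-1,L)$-algorithm. Run it on $x\sim\mu$. Let $R_j$ be the set queried in the first $j$ batches, and let $E_j$ be the event that $v_j$ is not $R_j$-exposed. The event $E_0$ always holds.

Condition on $v_j$ and on the answers to the first $j$ batches. This determines $R_{j+1}$. It fixes $x$ on $R_j$ and on the labels leading to $v_j$, and leaves the rest of $x$ uniform. If $E_j$ holds, then $x|_{S(v_j)}$ is uniform on a large subcube, so by $(\ast)$ the event $E_{j+1}$ fails with probability at most $\eta$. Therefore $E_{k-1}$ fails with probability at most $1/20$.

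Given $v_{k-1}$ and a transcript for which $E_{k-1}$ holds, $F(x)$ is uniform by Fact~\ref{fact:code}. By Bayes' rule, each such pair has the same probability under $\mu_s$ as under $\mu$. The two distributions of transcripts are therefore within statistical distance $1/20$.
\end{proof}

\subsection{From Hidden Seeds to Testers}

\subsubsection{Preliminaries: Seeded Sparse Matrices}

\begin{lemma}\label{lem:mat}
Let $L$ be a budget and $w=\lceil\log(200L)/\log(n/(eL))\rceil$. There are matrices $H_s\in\F_2^{100n\times n}$, for $s\in\bits^\ell$, with $w$ ones in each row and the following property. Call a set $R\subseteq[101n]$ \emph{good for $s$} if $(u,H_su)|_R$ is uniform when $u\in\F_2^n$ is uniform. Then each $R$ with $|R|\le L$ is good for all but a $1/20$ fraction of the seeds $s$.
\end{lemma}
\begin{proof}
Note that $w\le L$. Choose all rows independently and uniformly among the vectors of weight $w$. A subspace of dimension at most $L$ projects injectively onto some $L$ coordinates, so it contains at most $\sum_{j\le w}\binom Lj\le(eL/w)^w$ vectors of weight $w$. Since $\binom nw\ge(n/w)^w$, a random row falls in it with probability at most $(eL/n)^w\le1/(200L)$.

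Fix $R$ and $s$. List the linear forms in $u$ that $R$ indexes, with the coordinates of $u$ first. Each random row lies in the span of the preceding forms with probability at most $1/(200L)$. Hence $R$ fails to be good for $s$ with probability at most $1/200$, independently for different $s$. It fails for more than $2^\ell/20$ seeds with probability at most $(e/10)^{2^\ell/20}\le2^{-n^2/20}$. There are at most $2^{101n}$ sets $R$, so a union bound completes the proof.
\end{proof}

\subsubsection{The Transference Lemma}

Fix a budget $L_0$, and take $w$ and the matrices $H_s$ from Lemma~\ref{lem:mat} for $L_0$. Let $F\colon\cD\to\bits^\ell$ with $\cD\subseteq\Sigma^M$ and $M\le3n$, and let $N\ge300n$. We split a string of length $N$ as $(x,u,y)$, with $|x|=M$ and $|u|=n$. Let $\bar u\in\F_2^n$ indicate the positions at which $u$ equals $1$. For $y^*\in\bits^{100n}$, let $\rep(y^*)$ be its periodic extension to length $N-M-n$. Define
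\[
\cP_F=\{(x,u,y)\;:\;x\in\cD\text{ and }y=\rep(H_{F(x)}\bar u)\}\subseteq\Sigma^N.
\]

\begin{lemma}[Transference Lemma]\label{lem:trans}\leavevmode
\begin{enumerate}[(a)]
\item $\cP_F$ has a one-sided $0$-round-adaptive $\eps$-tester with $O(n+1/\eps)$ queries.
\item If a $(k,q)$-algorithm evaluates $F$ with slack $\Delta$, and $\eps\ge2\Delta/N$, then $\cP_F$ has a one-sided $k$-round-adaptive $\eps$-tester with $q+O(w/\eps)$ queries.
\item If $F$ is $(r,L)$-hiding and $L\le L_0$, then $Q_r(\cP_F)>L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Read $x$, $u$ and $\lceil2/\eps\rceil$ random positions of $y$. Reject if $x\notin\cD$ or one of these positions has the wrong value. An $\eps$-far input with $x\in\cD$ has more than $\eps N$ wrong positions, so it is accepted with probability at most $e^{-2}$.

(b) Run the algorithm on $x$ to get $s$. In one more batch, compare $y$ with $\rep(H_s\bar u)$ at $\lceil4/\eps\rceil$ random positions, using $w+1$ queries for each. Members of $\cP_F$ always pass. Any input can be moved into $\cP_F$ by changing $\Delta\le\eps N/2$ symbols of $x$ and correcting the positions where the comparison fails. An $\eps$-far input thus has more than $\eps N/2$ such positions, and is accepted with probability at most $e^{-2}$.

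(c) Draw $s\in\bits^\ell$ and $u\in\bits^n$ uniformly, draw $x\sim\mu_s$, and form $(x,u,\rep(y^*))$. In the \textsf{yes} experiment $y^*=H_su$, so the input is in $\cP_F$. In the \textsf{no} experiment $y^*$ is uniform and independent of the rest.

In the \textsf{no} experiment, Hoeffding's inequality shows that $y^*$ is within Hamming distance $40n$ of some vector $H_{s'}u'$ with probability at most $2^{\ell+n}e^{-2n}\le1/10$. When this does not happen, the input differs from every member of $\cP_F$ in more than
\[
40n\Big\lfloor\frac{N-M-n}{100n}\Big\rfloor\ge0.4(N-104n)\ge N/4
\]
positions. A tester must therefore distinguish the experiments with advantage at least $2/3-(1/3+1/10)>1/10$.

Consider a deterministic $(r+1,L)$-algorithm. Regard its queries to $y$ as queries to $y^*$, and let $R$ be the set of positions of $(u,y^*)$ that it reads. For fixed $s$ and $x$, a transcript in which $R$ is good for $s$ has the same probability in both experiments. So the advantage is at most the probability, in the \textsf{no} experiment, that $R$ is not good for $s$.

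The set $R$ is determined by the answers to the first $r$ batches. For each fixed $s$, the event in question is thus decided by an $(r,L)$-algorithm that queries $x$ and draws $u$ and $y^*$ by itself. Replacing $\mu_s$ by $\mu$ changes its probability by at most $1/20$. After this replacement $R$ is independent of $s$, and the event has probability at most $1/20$ by Lemma~\ref{lem:mat}. The advantage is at most $1/10$. By averaging, the same holds for randomized algorithms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hier}, items (i) and (ii)]
If $N<2^{49}$, take $\cP=\{0^N\}$. Otherwise put
\[
L_0=\lceil L/2^{50}\rceil,\qquad n=\min\{\lfloor N/300\rfloor,\,2^{40}L^2\}.
\]
Since $2^{40}L_0\le N/1024+N/512\le\lfloor N/300\rfloor$, the number $L_0$ is a budget. Moreover $\ell=O(\log(2L))$ and
\[
\log(n/(eL_0))=\Omega(\min\{\log(2N/L),\log(2L)\}).
\]
Take $F$ from Lemma~\ref{lem:hide} with budget $L_0$. As $k\le L$, the estimates above give $kt=O(\tau)$ and $w=O(\nu)$. Now apply Lemma~\ref{lem:trans}(b) with $\Delta=0$, and Lemma~\ref{lem:trans}(c) with $r=k-1$.
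\end{proof}

Item (iii) is proved in Section~\ref{sec:sim}.

\section{All Adaptivity Hierarchies of a Single Property}\label{sec:single}

In this section the alphabet is $\bits$.

\begin{theorem}[Characterization of profiles]\label{thm:profile}\leavevmode
\begin{enumerate}[(i)]
\item There is an absolute constant $A_0$ such that the profile of every $\cP\subseteq\bits^N$ with $Q_0(\cP)\ge1$ is $A_0$-admissible.
\item For every $A$-admissible sequence $(q_r)$ and every $N\ge q_0$, there is a property $\cP\subseteq\bits^N$ with $Q_r(\cP)=\Theta_A(q_r)$ for all $r\ge0$. Moreover, for all $r$ and $\eps$, it has a one-sided $r$-round-adaptive $\eps$-tester with $O_A(q_r\,\eps^{-1}\log^2(2/\eps))$ queries.
\end{enumerate}
\end{theorem}

Item (i) is proved in Section~\ref{sec:sim}. For item (ii), we encrypt one seed under several keys, one for each value $k$ at which the sequence has dropped by another constant factor. That key is computed by a chain in at most $k$ batches with $O_A(q_k)$ queries, and a tester uses the cheapest key that its rounds allow. The tester need not check that the ciphertexts agree, because they are too short to affect the distance.

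The main difficulty is that the chain for $k$ has to resist $q_r$ queries in $r$ batches for every $r<k$. Its pointers may have only constantly many bits, in which case an algorithm can afford to skip many of them. Lemma~\ref{lem:hide} does not cover this situation.

\subsection{A Chain That Is Hard at Every Scale}

\begin{lemma}\label{lem:chain}
Let $K,t\ge1$ and $D=Kt\le n/2$. There is a $(K,t)$-chain over $\bits$ with the following property. Suppose that $1\le d\le J\le K$ are integers, that $L\ge D$ is a budget, and that
\[
D\ge1000\,J\log(2L/d).
\]
Then every $(J-d,L)$-algorithm outputs the endpoint $v_K$ of the path with probability at most $L^{-2}$, over a uniform input $x\in\bits^n$.
\end{lemma}
\begin{proof}
For a triple $(d,J,L)$ as in the statement, put $m=t\lfloor K/J\rfloor$. Then
\begin{equation}\label{eq:m}
m\ge D/(2J)\ge500\log(2L/d)\ge500.
\end{equation}
A \emph{node at level $j$} is a string of length $jm$, for $0\le j\le J$, and its descendants are its extensions. The \emph{$j$'th block} on the way to a node consists of the $m$ slots read between levels $j-1$ and $j$.

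Let $I=(j,j+g]$ be an interval of $g\ge2$ blocks. Put $g'=\lfloor g/2\rfloor$, so that $g/3\le g'\le g/2$. The first $g'$ blocks form the \emph{head} of $I$, and the others form its \emph{tail}. A node at level $j+g'$ is \emph{$R$-exposed for $I$} if, on the way to some descendant at level $j+g$, at least half of the tail slots have labels in $R$. The interval $I$ is \emph{$R$-heavy} at a node of level $j$ if that node has more than $2^{g'm/4}$ descendants that are $R$-exposed for $I$. Both notions are monotone in $R$.

\begin{claim}\label{cl:heavy}
Some chain satisfies the following for all triples $(d,J,L)$, all $R$ with $|R|\le L$, and all nodes $v$ at level $J$. Any family of disjoint intervals that are $R$-heavy at the corresponding prefixes of $v$ has total length less than $d/4$.
\end{claim}
\begin{proof}
Take a random chain. Fix a triple, a set $R$ of size exactly $L$, a node $v$, and a family of disjoint intervals of total length at least $d/4$. Let $\rho=\lceil2^{m/4}\rceil$, so that $d\rho\ge2L$ by~\eqref{eq:m}.

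A heavy interval of length $g$ has $\rho$ distinct exposed nodes. Each is witnessed by a continuation through the interval (at most $2^{gm}$ choices) and a set of at least $gm/4$ tail slots with labels in $R$ (at most $2^{gm}$ choices). Different exposed nodes and different intervals use disjoint sets of slots. By~\eqref{eq:slots}, all the intervals are heavy with probability at most
\[
\prod_I(4p^{1/4})^{|I|m\rho}\le p^{dm\rho/32}\le p^{4L}.
\]
The number of choices of $R$, $v$ and the family is at most $(2e/p)^L2^D3^J\le p^{-2L}$. For each $L$ there are at most $L^2$ pairs $(d,J)$. The total failure probability is at most $\sum_{L\ge1}L^22^{-78L}<1$.
\end{proof}

Fix such a chain, a triple, and a deterministic $(b,L)$-algorithm with $b=J-d$. Let $R_a$ be the set queried in the first $a$ batches, and let $v^j$ be the level-$j$ prefix of $v_K$. Conditioning on $v^j$ and on the answers to the first $a$ batches fixes $x$ only on $R_a$ and on the labels leading to $v^j$. Since labels along a branch are distinct, we have:
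\begin{quote}
$(\dagger)$ Under this conditioning, consider a descendant of $v^j$ at level $j+g$ for which at most half of the $gm$ intervening labels lie in $R_a$. It equals $v^{j+g}$ with probability at most $2^{-gm/2}$.
\end{quote}

\paragraph{Measuring progress.}
Let $\phi_a(j)$ be the number of labels in the first $j$ blocks of the path that lie in $R_a$, minus $jm/2$. Let $f_a$ be the largest maximizer of $\phi_a$ on $\{0,\dots,J\}$. Then $f_0=0$. Also $f_a\le f_{a+1}$, because $\phi_{a+1}-\phi_a$ is non-decreasing. By maximality, an interval $(f_a,j]$ of the path has at most half of its labels in $R_a$, and an interval $(j,f_a]$ has at least half. We bound the success probability in two cases.

\paragraph{Case 1: $f_b\le J-d/2$.}
Fix $g\ge d/2$ and apply $(\dagger)$, with $a=b$ and $j=J-g$, to the level-$J$ prefix of the output. It shows that the probability that $f_b=J-g$ and the output is correct is at most $2^{-gm/2}$. Summing over $g$, this case contributes at most $2\cdot2^{-dm/4}$.

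\paragraph{Case 2: $f_b>J-d/2=b+d/2$.}
The $b$ intervals $(f_a,f_{a+1}]$ partition $(0,f_b]$, so those of length at least $2$ have total length more than $d/2$. Discard the ones that are $R_b$-heavy on the path. By Claim~\ref{cl:heavy}, the remaining ones have total length more than $d/4$. Each remaining interval $I=(f_a,f_{a+1}]=(j,j+g]$ satisfies the event $\cE(a,I)$, defined by three conditions:
\begin{itemize}
\item at most half of the labels in the head of $I$ on the path lie in $R_a$;
\item $I$ is not $R_{a+1}$-heavy at $v^j$;
\item $v^{j+g'}$ is $R_{a+1}$-exposed for $I$.
\end{itemize}

Now regard $a$ and $I$ as fixed. The answers to the first $a$ batches determine $R_{a+1}$. So by $(\dagger)$, given these answers and $v^j$, the event $\cE(a,I)$ has probability at most $2^{g'm/4}2^{-g'm/2}\le2^{-gm/12}$. The event itself is determined by these answers and $v^{j+g}$.

Consider a fixed list $(a_1,I_1),\dots,(a_i,I_i)$ with $a_1<\dots<a_i$ and with disjoint intervals ordered from left to right, of total length $E$. Conditioning successively, all of its events hold with probability at most $2^{-Em/12}$.

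To specify such a list, we choose the union of the intervals in at most $\binom JE$ ways, cut it into intervals in at most $2^E$ ways, and choose the indices in $\binom bi\le(eJ/E)^E$ ways. The last bound uses $i\le E\le J$. For $E\ge d/4$, the number of lists is thus at most
\[
(2e^2J^2/E^2)^E\le(16J/d)^{2E}\le(2L/d)^{8E}\le2^{Em/24},
\]
by $J\le L$ and~\eqref{eq:m}. Case 2 therefore has probability at most $\sum_{E\ge d/4}2^{-Em/24}\le2\cdot2^{-dm/96}$.

\medskip
Finally, $d\log(2L/d)\ge\log(2L/d)+d-1\ge\log(2L)$, so $dm\ge500\log(2L)$. The success probability is at most $4\cdot2^{-dm/96}\le4(2L)^{-5}\le L^{-2}$. Randomized algorithms are handled by averaging.
\end{proof}

The endpoint of a chain will select the positions from which a key is extracted.

\begin{lemma}\label{lem:wide}
Let $\max\{D,64\}\le W\le n/2$. There are sets $T(v)\subseteq[n]$ of size $W$, for $v\in\bits^D$, with the following property. For every budget $L$ and every $Z\subseteq[n]$ with $|Z|\le L$, at most $L$ strings $v$ have $|T(v)\cap Z|>W/8$.
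\end{lemma}
\begin{proof}
Choose the sets uniformly and independently. For a fixed $Z$ of size $L$, there are $L$ such strings with probability at most $(2^D2^Wp^{W/8})^L\le p^{WL/16}\le p^{4L}$. There are at most $p^{-2L}$ sets $Z$, and $\sum_{L\ge1}2^{-78L}<1$.
\end{proof}

\subsection{Realizing an Admissible Sequence}

\begin{proof}[Proof of Theorem~\ref{thm:profile}(ii)]
If $N<2^{49}$, take $\cP=\{0^N\}$. Otherwise replace each $q_r$ by $\lceil q_r/2^{50}\rceil$ and $A$ by $2^{50}A$. This preserves~\eqref{eq:adm}, and now $n=2^{40}q_0$ satisfies $N\ge300n$. We use Lemma~\ref{lem:trans} with $L_0=q_0$.

Condition~\eqref{eq:adm} with $r=0$ gives $q_0\le2A\,2^{Aq_k}\le2^{2Aq_k}$. Hence, for every $k$,
\begin{equation}\label{eq:ell}
\ell\le45Aq_k\qquad\text{and}\qquad w=O(Aq_k).
\end{equation}

\paragraph{The construction.}
Let $B=\lceil6000A2^A\rceil$. Let $k_1$ be the least $k$ with $q_k\le q_0/(16B)$, and let $k_{i+1}$ be the least $k$ with $q_k\le q_{k_i}/9$. Continuing for as long as possible gives indices $1\le k_1<\dots<k_h$, with $0\le h\le\log q_0$. Put $W_0=n$, and $W_i=16Bq_{k_i}\le q_0$ for $i\ge1$. Then $W_i\ge8\ell$ and
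\begin{equation}\label{eq:geom}
\sum_{j>i}W_j\le W_i/8\qquad(0\le i\le h).
\end{equation}
Let $G_i\in\F_2^{\ell\times W_i}$ be given by Fact~\ref{fact:code}.

For $1\le i\le h$, take a chain from Lemma~\ref{lem:chain} with
\[
K_i=\min\{k_i-1,\,2q_{k_i}\},\qquad t_i=\lceil Bq_{k_i}/K_i\rceil.
\]
Then $D_i=K_it_i$ lies between $Bq_{k_i}$ and $2Bq_{k_i}$. (If $k_1=1$, the first chain is instead empty and $D_1=0$.) Apply Lemma~\ref{lem:wide} with $D_i$ and $W_i$. For $x\in\bits^n$, let $T_i(x)$ be the set that it assigns to the endpoint of the $i$'th chain on input $x$. Put $T_0(x)=[n]$.

The input of $F$ is $(x,z,c)$, where $x,z\in\bits^n$ and $c=(c_0,\dots,c_h)$ with $c_i\in\bits^\ell$. Its length is at most $3n$. We set $F(x,z,c)=s$ if
\begin{equation}\label{eq:F}
c_i\oplus G_i\,z|_{T_i(x)}=s\qquad\text{for all }0\le i\le h.
\end{equation}
If there is no such $s$, then $F$ is undefined. The property is $\cP=\cP_F$.

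\paragraph{The upper bound.}
If $h=0$ or $r<k_1$, then $n=O_A(q_r)$ and Lemma~\ref{lem:trans}(a) applies. Otherwise let $i$ be the largest index with $k_i\le r$, so that $q_{k_i}<9q_r$. The left side of the $i$'th equation in~\eqref{eq:F} can be computed in $K_i+1\le r$ batches with $D_i+W_i+\ell=O_A(q_r)$ queries. Overwriting the other ciphertexts makes all equations hold with this value. So this algorithm evaluates $F$ with slack $\Delta=h\ell=O(\log^2N)$.

If $\eps\ge2\Delta/N$, Lemma~\ref{lem:trans}(b) and~\eqref{eq:ell} give a tester with $O_A(q_r/\eps)$ queries. If $\eps<2\Delta/N$, then $N=O(\eps^{-1}\log^2(2/\eps))$ and we read the whole input.

\paragraph{The lower bound.}
Fix $r$ and put $L=q_r$. By Lemma~\ref{lem:trans}(c), it suffices to show that $F$ is $(r,L)$-hiding. Let $\mu$ be uniform on all triples $(x,z,c)$, and let $\mu_s$ be uniform on $F^{-1}(s)$. Fix a deterministic $(r,L)$-algorithm, and let $Z$ be the set of positions of $z$ that it reads. Let $\mathrm{Bad}_i$ be the event $|T_i(x)\cap Z|>W_i/8$.

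\begin{claim}\label{cl:bad}
Under $\mu$, the probability that some $\mathrm{Bad}_i$ occurs is at most $1/20$.
\end{claim}
\begin{proof}
The event $\mathrm{Bad}_i$ is impossible if $r=0$ or $L\le W_i/8$. This covers $i=0$. So let $i\ge1$, write $k=k_i$ and $q=q_k$, and assume $r\ge1$ and $L>2Bq$. Monotonicity gives $r<k$. We also have $r+1\le q$. Otherwise, \eqref{eq:adm} for the pair $(q-1,k)$ would give $L\le q_{q-1}\le A(q+q2^A)\le2Bq$.

Put $d=\min\{k-r,r\}$ and $J=r-1+d$. Then
\[
1\le d\le J\le\min\{k-1,2r-1\}\le K_i,\qquad D_i\le L.
\]
Since $\min\{k-r,r+1\}\le2d$ and $Aq\le L/2$, condition~\eqref{eq:adm} yields $2L/d\le8A\,2^{Aq/(r+1)}$. Using $\log(8A)\le2A\le2Aq/(r+1)$, we obtain
\[
1000J\log(2L/d)\le1000\cdot2(r+1)\cdot\frac{3Aq}{r+1}\le Bq\le D_i.
\]
By Lemma~\ref{lem:chain}, no $(r-1,L)$-algorithm finds the endpoint of the $i$'th chain with probability more than $L^{-2}$.

Consider the following $(r-1,L)$-algorithm with access to $x$. It draws $z$ and $c$ by itself and simulates the first $r-1$ batches, which determine $Z$. By Lemma~\ref{lem:wide}, at most $L$ possible endpoints have more than $W_i/8$ elements of their set in $Z$. It outputs one of them at random, and succeeds with probability at least $\Pr[\mathrm{Bad}_i]/L$. Thus $\Pr[\mathrm{Bad}_i]\le1/L\le1/(2Bq_{k_i})$. The positive integers $q_{k_i}$ decrease geometrically, so the sum over $i$ is at most $1/B\le1/20$.
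\end{proof}

Now fix $x$ and a set $Z$ with $|T_i(x)\cap Z|\le W_i/8$ for all $i$. The vectors $G_iz|_{T_i(x)}$ consist of $(h+1)\ell$ linear forms in $z$. We claim that these forms, together with the coordinates in $Z$, are linearly independent. Take a non-trivial combination of the forms, and let $i$ be the least index that it involves. The part coming from $G_i$ is supported on more than $W_i/4$ positions of $T_i(x)$. By~\eqref{eq:geom}, one of these lies outside $Z\cup\bigcup_{j>i}T_j(x)$. Hence the combination is not supported inside $Z$, which proves the claim.

Taking $Z=\emptyset$, we see that~\eqref{eq:F} has equally many solutions $z$ for all $(x,c)$. So $(x,c)$ is uniform under $\mu_s$, as it is under $\mu$. Given $(x,c)$, a transcript consistent with $(x,c)$ for which no $\mathrm{Bad}_i$ occurs has probability $2^{-|Z|}$ under both distributions. By Claim~\ref{cl:bad}, the two distributions of transcripts are within statistical distance $1/20$. Thus $F$ is $(r,q_r)$-hiding, and $Q_r(\cP)>q_r$.
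\end{proof}

\section{On Simulating $k$ Rounds With Fewer}\label{sec:sim}

It remains to prove the two converse statements. We save rounds in two ways: by looking ahead in the decision tree, and by sampling positions in advance.

\subsection{Looking Ahead}

\begin{proposition}\label{prop:ahead}
Let $\cP\subseteq\Sigma^N$ and $0\le r<k$. Put $q=Q_k(\cP)$ and $d=\min\{k-r,r+1\}$. If $q\le r+1$, then $Q_r(\cP)\le q$. Otherwise,
\[
Q_r(\cP)=O\big(q+d\,\sigma^{41q/(r+1)}\big).
\]
\end{proposition}
\begin{proof}
If $q\le r+1$, make one query per batch. So assume $q>r+1$. Fix the coins of an optimal tester and order the queries within each batch, obtaining a decision tree of depth at most $q$. From any node, the next $m$ levels involve fewer than $\sigma^m$ positions, and one batch can read them all.

If $d\ge(r+1)/4$, advance by $\lceil q/(r+1)\rceil$ levels in each batch. This costs at most $4d\,\sigma^{2q/(r+1)}$ queries.

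Otherwise $d=k-r$. Group the batches of the tester into $\lfloor(k+1)/2\rfloor\ge(r+1)/2$ disjoint consecutive pairs, and mark $2d$ of the pairs uniformly at random. Put $m=\lceil40q/(r+1)\rceil$. On reaching a marked pair, query its first batch together with all positions in the next $m$ levels. If the pair contains at most $m$ queries, this completes both of its batches.

For a fixed input and fixed coins, at most $q/m\le(r+1)/40$ pairs contain more than $m$ queries. This is at most a $1/20$ fraction of the pairs. By Markov's inequality, with probability at least $9/10$ at most $d$ of them are marked. In that case at least $d$ batches are saved, and the simulation ends within $r+1$ batches. We stop after $r+1$ batches regardless. The simulation makes at most $q+2d\sigma^m$ queries and errs with probability at most $1/3+1/10<1/2$. Parallel repetition finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}(i)]
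The profile is non-increasing. It is positive, since a tester that makes no queries is $0$-round-adaptive. Proposition~\ref{prop:ahead} with $\sigma=2$ gives~\eqref{eq:adm}.
\end{proof}

\subsection{Sampling in Advance}

The next simulation adapts the idea behind the pointer chasing protocol of~\cite{NW93}.

\begin{proposition}\label{prop:sample}
If $\cP\subseteq\Sigma^N$ and $q=Q_k(\cP)\ge k\ge1$, then $Q_{k-1}(\cP)=O\big(q+Nk^{-k/(4q)}\big)$.
\end{proposition}
\begin{proof}
Put $\theta=k^{-k/(4q)}$. If $k<100$, then $\theta=\Omega(1)$ and we may read the whole input. So let $k\ge100$, and take an optimal tester that never repeats a query. Add to its first batch a random set $R$ that contains each position independently with probability $\theta$. Give up if $|R|>20\theta N$.

Fix the input and the coins of the tester. At least $k/2$ of its $k$ later batches have size at most $2q/k$. Each of these lies inside $R$ with probability at least $k^{-1/2}$, and these events are independent because the batches are disjoint. Except with probability $e^{-\sqrt k/2}<1/100$, some batch is therefore answered in advance and can be skipped. Stop after $k$ batches regardless. The error is at most $1/3+1/20+1/100<1/2$, and we conclude by parallel repetition.
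\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hier}(iii)]
Let $q=Q_k(\cP)$. We may assume $q\le cL$ for a small absolute constant $c>0$, as otherwise there is nothing to prove. Then $q>k$, since $q\le k$ would give $Q_{k-1}(\cP)\le q<L$.

Proposition~\ref{prop:ahead} with $r=k-1$ gives $L=O(\sigma^{41q/k})$, and hence $k\log_\sigma L=O(q)$. Proposition~\ref{prop:sample} gives $k^{k/(4q)}=O(N/L)$, and hence $k\log k/\log(2N/L)=O(q)$. Adding the three bounds yields $\tau=O(q)$.
\end{proof}

\end{document}
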